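\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\HTb}{\overline{\operatorname{HT}}}
\newcommand{\PL}{\operatorname{PreLie}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\RT}{\operatorname{RT}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
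\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tl}{\triangleleft}

\title[Anticyclic structure of the hypertree posets]{Anticyclic structure and equivariant homotopy type of the hypertree posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
B. Oger showed that the symmetric group has the same character, up to the sign representation, on the homology of the hypertree poset and on the anticyclic operad $\PL$. We lift this equality of characters to an isomorphism of anticyclic operads over the integers, where the compositions come from contraction of vertices. We also compare the poset equivariantly with the complex of directed forests. It follows that the fixed points of any group of permutations form a wedge of spheres, whose number and dimension we compute.
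\end{abstract}

\selectlanguage{french}
\begin{abstract}
B. Oger a montré que le groupe symétrique a le même caractère, à la signature près, sur l'homologie du poset des hyperarbres et sur l'opérade anticyclique $\PL$. Nous relevons cette égalité en un isomorphisme d'opérades anticycliques sur les entiers. Une comparaison équivariante avec le complexe des forêts orientées donne en outre le type d'homotopie des points fixes de tout groupe de permutations.
\end{abstract}
\selectlanguage{english}

\tableofcontents

\section*{Introduction}

Hypertrees are the analogues of trees in which an edge may join more than two vertices. Those on a set $I$ with $n$ elements are ordered by refinement, and D. McCullough and A. Miller \cite{McCuMi} used the resulting poset to study automorphisms of free products. N. Brady, J. McCammond, J. Meier and A. Miller \cite{BMMM} proved that it is Cohen--Macaulay. J. McCammond and J. Meier \cite{McCM} found that the top Betti number of $\HTb(I)$, the poset deprived of its minimum, is $(n-1)^{n-2}$. This is also the rank of $\PL(n-1)$, on which $\Sy_n$ acts because the operad $\PL$ is anticyclic \cite{ChAOp}. F. Chapoton \cite{ChHyp} conjectured, and B. Oger \cite{Oger} proved, that the two complex representations of $\Sy_n$ differ by the sign. Her proof compares cycle indices and provides no map between the two spaces. More recently, B. Delcroix-Oger and C. Dupont \cite{DOD} have announced a natural isomorphism in the rooted setting, that is, for the stabiliser $\Sy_{n-1}$ of a vertex. Theirs is an isomorphism of left modules over the post-Lie operad. They point out that $\PL$ does not arise as an operad in their framework, and they list the anticyclic setting among the variants that remain to be developed.

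This article shows that the hypertree posets carry the whole anticyclic operad. Contracting a set of vertices to a point induces compositions on the groups $\sH(I)=\tilde H^{n-3}(\HTb(I);\Z)$, and theorem \ref{thm:operad} gives an explicit isomorphism of anticyclic operads over $\Z$:
\[
\PL((I))\;\cong\;\sH(I)\otimes\det(I).
\]
Forgetting the compositions, we get an isomorphism of $\Sy_n$-modules over every commutative ring, and over $\mathbb C$ this is the theorem of \cite{Oger}. We also refine that theorem on the topological side. By theorem \ref{thm:rooted}, the poset $\HTb(I)$ is $\Sy_{n-1}$-homotopy equivalent to a wedge of spheres indexed by rooted trees. By theorem \ref{thm:join}, its join with the set $I$ is $\Sy_n$-homotopy equivalent to the complex of directed forests of D. Kozlov \cite{Koz}. Theorem \ref{thm:fixed} then determines the homotopy type of the fixed points of every subgroup of $\Sy_n$, whereas the character only records their Euler characteristic for cyclic subgroups. Whitney homology, the other subject of \cite{Oger}, is not considered here.

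Several of our tools have precedents. Passing from a graph to its blocks is a step in the study of not $2$-connected graphs \cite{BBLSW}, and contraction is the usual source of cooperads of graphs, as in \cite{Sinha}. Hollow hypertrees are taken from \cite{Oger}, and forests are already linked with hypertrees in the cohomology computation of \cite{JMM}. The tensor product of the anticyclic module with the reflection representation, which theorem \ref{thm:join} realises as a join, was studied by F. Chapoton \cite{ChFine}.

The facts that we use on group actions on posets and on anticyclic operads are gathered in appendices \ref{app:top} and \ref{app:op}. The first part fixes the notation. The second part compares hypertrees with directed forests, and the third part applies this comparison to fixed points. In the last part, we construct the operad and identify it with $\PL$.

\section{Cohomology of the hypertree poset}

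All sets are finite, and $A+v$ denotes the union of $A$ with an element $v\notin A$. Graphs are simple. We regard a graph as a set of pairs of vertices, called \emph{lines}, and keep the word \emph{edge} for hypertrees.

\subsection{The poset}

Let $I$ be a set with $n\geq 2$ elements.

\begin{defi}
A \textbf{hypertree} on $I$ is a set $H$ of subsets of $I$ with at least two elements, its \textbf{edges}, whose incidence graph is a tree. The incidence graph is the bipartite graph on $I\sqcup H$ which joins each vertex to the edges containing it. We write $H\preceq K$ if every edge of $K$ is contained in an edge of $H$. This defines a poset $\HT(I)$ with minimum $\hat0=\{I\}$, and we put $\HTb(I)=\HT(I)\setminus\{\hat0\}$.
\end{defi}

Let $\gamma(H)$ be the graph on $I$ in which two vertices are adjacent when they lie in a common edge of $H$. Its cut vertices are the vertices lying in at least two edges. As the incidence graph has no cycle, a set of pairwise adjacent vertices lies in a single edge. Hence
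\begin{equation}\label{eq:order}
H\preceq K\iff \gamma(K)\subseteq\gamma(H).
\end{equation}

A family of edges $f\subseteq e$ without cycles satisfies $\sum(|f|-1)\leq |e|-1$, with equality exactly when it is a hypertree on $e$. So if $H\preceq K$, the edges of $K$ contained in an edge $e$ of $H$ form a hypertree on $e$, and we get an isomorphism
\begin{equation}\label{eq:upper}
\HT(I)_{\succeq H}\cong\prod_{e\in H}\HT(e).
\end{equation}
In particular, the poset is graded by the number of edges minus one. Its maximal elements are the ordinary trees, of rank $n-2$. Its atoms are the hypertrees
\[
[v;A,B]=\{A+v,\;B+v\},\qquad I=A\sqcup B\sqcup\{v\},\quad A,B\neq\emptyset .
\]

\subsection{The cohomology group}

The order complex of $\HT(I)$ is a cone on that of $\HTb(I)$. We can thus put
\[
\sH(I)=H^{n-2}\bigl(\HT(I),\HTb(I);\Z\bigr)\cong\tilde H^{n-3}\bigl(\HTb(I);\Z\bigr),
\]
and we place this group in degree $n-2$. The relative cochains have a basis $c^*$ dual to the chains $c$ which start at $\hat0$. Since $n-2$ is the top degree, $\sH(I)$ is generated by the classes $[c]$ of the cochains $c^*$, where $c$ runs over the maximal chains.

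\begin{exple}
If $n=2$, then $\sH(I)=\Z$. If $I=\{x,y,z\}$, let $e(x;y,z)=e(x;z,y)$ be the class of the chain $\hat0\prec[x;\{y\},\{z\}]$. The group $\sH(I)$ is generated by the three classes of this form, with the single relation
\begin{equation}\label{eq:three}
e(x;y,z)+e(y;z,x)+e(z;x,y)=0.
\end{equation}
\end{exple}

\section{Relations between hypertrees and directed forests}

In this section, $X$ is a set with at least two elements and $0\notin X$.

\subsection{Directed forests and forest orders}

\begin{defi}
A \textbf{directed forest} on $X$ is a set of arrows $s\to p$ between distinct elements of $X$, with at most one arrow leaving each element and no directed cycle. The directed forests form a simplicial complex $D(X)$, which we identify with its poset of non-empty faces. The faces with $|X|-1$ arrows form the set $\RT(X)$ of \textbf{rooted trees} on $X$. The other faces form a subcomplex $D_0(X)$.
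\end{defi}

\begin{defi}
A \textbf{forest order} on $X$ is a strict partial order in which the elements above any given element form a chain. Its maximal elements are its \textbf{roots}. We write $\cF(X)$ for the set of forest orders with at least one relation, ordered by inclusion of relations, and $\cF_0(X)$ for the lower set of those with at least two roots.
\end{defi}

\begin{lem}\label{lem:closure}
Transitive closure defines $\Sy_X$-homotopy equivalences $\tau\colon D(X)\to\cF(X)$ and $D_0(X)\to\cF_0(X)$.
\end{lem}

\begin{proof}
Since $\cF_0(X)$ is a lower set with preimage $D_0(X)$, the lower fibres of the second map are lower fibres of the first. Let $F\in\cF(X)$. The fibre $\tau^{-1}(\cF(X)_{\leq F})$ consists of the non-empty sets $E$ of arrows $s\to p$ with $s<p$ in $F$, at most one of which leaves each element. Let $E_0$ be the set of arrows $s\to p$ such that $p$ is the only element above $s$ in $F$. It is non-empty and invariant under the stabiliser of $F$. For $E$ in the fibre, $E\cup E_0$ is again in the fibre. So $E\subseteq E\cup E_0\supseteq E_0$ is an equivariant contraction, and lemma \ref{lem:fibre} applies.
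\end{proof}

\subsection{Rooted hypertrees}

Let $H\in\HT(X+0)$. For distinct $s,p\in X$, write $s<_Hp$ if $p$ lies on the path from $s$ to $0$ in the incidence tree. This is a forest order on $X$, and its roots form the set $M(H)$ of neighbours of $0$ in $\gamma(H)$. The relation $s<_Hp$ also means that every path from $s$ to $0$ in $\gamma(H)$ passes through $p$. By \eqref{eq:order},
\[
H\preceq K\quad\Longrightarrow\quad {<_H}\subseteq{<_K}\ \text{ and }\ M(K)\subseteq M(H).
\]

The poset $\HTb(X+0)$ is the union of two upper sets:
\begin{itemize}
\item the set $\cA$ of hypertrees in which $0$ lies in at least two edges,
\item the set $\cB$ of hypertrees in which some vertex of $X$ lies in at least two edges, or equivalently for which $<_H$ has at least one relation.
\end{itemize}

\begin{lem}\label{lem:A}
The poset $\cA$ is $\Sy_X$-contractible.
\end{lem}

\begin{proof}
For $H\in\cA$, let $\kappa(H)\in\cA$ be the hypertree with edges $C+0$, where $C$ runs over the components of $\gamma(H)-0$. The map $\kappa$ is equivariant and order-preserving. We have $H\succeq\kappa(H)\preceq S$, where $S$ is the star with centre $0$.
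\end{proof}

\begin{prop}\label{prop:B}
The map $H\mapsto{<_H}$ defines $\Sy_X$-homotopy equivalences $\cB\to\cF(X)$ and $\cA\cap\cB\to\cF_0(X)$.
\end{prop}

\begin{proof}
Fix $F\in\cF(X)$, with set of roots $R$. For $r\in R$, let $T_r$ be the set formed by $r$ and the elements below it. These sets partition $X$. By lemma \ref{lem:fibre}, it suffices to contract
\[
P=\{H\in\cB : {<_H}\subseteq F\},
\]
and also $P\cap\cA$ when $|R|\geq2$, equivariantly for the stabiliser of $F$.

Let $H\in P$. Then $R\subseteq M(H)$, and we put $M_r=M(H)\cap T_r$. An edge which does not contain $0$ consists of a vertex $p$ and of vertices $s<_Hp$, so it lies in a single $T_r$. The edges containing $0$ form a hypertree on $M(H)+0$. If we replace them by any other hypertree on this set, we get a hypertree on $X+0$. We make three such replacements:
\begin{itemize}
\item $\sigma_1(H)$ uses the edges $(e\cap T_r)+0$, for $0\in e\in H$ and $e\cap T_r\neq\emptyset$,
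\item $\sigma_2(H)$ uses the edges $M_r+0$, for $r\in R$,
\item $\sigma_3(H)$ uses the edges $\{0,r\}$ for $r\in R$, and the sets $M_r$ with $|M_r|\geq2$.
\end{itemize}
The hypertrees $\sigma_1(H)$ and $\sigma_2(H)$ have the same forest order as $H$. That of $\sigma_3(H)$ is obtained by adding the relations $s<r$ for $s\in T_r\setminus\{r\}$. So all three belong to $P$.

The graph of $\sigma_1(H)$ is obtained from $\gamma(H)$ by removing the lines between different sets $T_r$. The graph of $\sigma_2(H)$ is obtained from it by adding all lines inside each $M_r$. The graph of $\sigma_3(H)$ is obtained by then removing the lines $\{0,s\}$ with $s\notin R$. Since $M(H)$ decreases when $H$ increases, \eqref{eq:order} shows that the three maps are order-preserving. It also shows that
\[
H\preceq\sigma_1(H)\succeq\sigma_2(H)\preceq\sigma_3(H)\succeq\delta,
\]
where $\delta\in P$ has as edges the pairs $\{0,r\}$ and the sets $T_r$ with $|T_r|\geq2$. This is an equivariant contraction of $P$. If $|R|\geq2$, then $\delta$ and all the $\sigma_i(H)$ lie in $\cA$, so it restricts to a contraction of $P\cap\cA$.
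\end{proof}

For $T\in\RT(X)$, let $\Delta^T$ be the simplex whose vertices are the arrows of $T$. The quotient $\Delta^T/\partial\Delta^T$ is a pointed sphere of dimension $|X|-2$.

\begin{thm}\label{thm:rooted}
There is an $\Sy_X$-homotopy equivalence
\[
|\HTb(X+0)|\;\simeq\;\bigvee_{T\in\RT(X)}\Delta^T/\partial\Delta^T,
\]
where $\Sy_X$ acts on the right-hand side by permuting the trees and their arrows.
\end{thm}

\begin{proof}
Lemma \ref{lem:A}, proposition \ref{prop:B} and lemma \ref{lem:closure} give, by the gluing lemma,
\[
|\HTb(X+0)|\simeq\frac{|\cA|\cup|\cB|}{|\cA|}=\frac{|\cB|}{|\cA\cap\cB|}\simeq\frac{|\cF(X)|}{|\cF_0(X)|}\simeq\frac{|D(X)|}{|D_0(X)|}.
\]
The last space is the wedge in the statement.
\end{proof}

With Cayley's formula, we recover the result of \cite{McCM}:

\begin{cor}\label{cor:rank}
If $|I|=n\geq2$, the group $\sH(I)$ is free of rank $(n-1)^{n-2}$, and the other reduced cohomology groups of $\HTb(I)$ vanish.
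\end{cor}

\subsection{Hollow hypertrees}

As in \cite{Oger}, a hypertree on $X+0$ is called \textbf{hollow} if $0$ lies in exactly one edge. The hollow hypertrees other than $\hat0$ form the poset $\cC=\cB\setminus\cA$. Computing its homotopy type in two ways gives a statement in which no vertex is distinguished.

\begin{thm}\label{thm:join}
There is an $\Sy_X$-homotopy equivalence
\[
|\HTb(X)|*X\;\simeq\;|D(X)|,
\]
where $*$ is the join and $X$ is a discrete space.
\end{thm}

\begin{proof}
Merging all the edges which contain $0$ amounts to adding to $\gamma(H)$ all lines inside $M(H)$, and does not change $<_H$. This is an equivariant order-preserving retraction $\cB\to\cC$ which lies below the identity. By proposition \ref{prop:B} and lemma \ref{lem:closure}, we get $|\cC|\simeq|D(X)|$.

On the other hand, deleting $0$ identifies a hollow hypertree $H$ with a pair $(K,z)$, where $K\in\HT(X)$ and $z=M(H)$ is an edge of $K$ or a singleton. By \eqref{eq:order}, we have $(K,z)\preceq(K',z')$ if and only if $K\preceq K'$ and $z'\subseteq z$. Thus $\cC$ is the union of the upper sets
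\[
\cU=\{(K,z):K\neq\hat0\}\qquad\text{and}\qquad\cV=\{(K,z):|z|=1\}\cong\HT(X)\times X,
\]
whose intersection is $\HTb(X)\times X$.

We claim that the projection $\pi\colon\cU\to\HTb(X)$ is an equivariant homotopy equivalence. Fix $K\in\HTb(X)$. For $(K',z')$ with $K'\succeq K$, let $\bar z'$ be $z'$ if it is a singleton, and the edge of $K$ containing $z'$ otherwise. The map $(K',z')\mapsto(K,\bar z')$ is an order-preserving retraction of the upper fibre over $K$ onto $\pi^{-1}(K)$, and it lies below the identity. The order complex of $\pi^{-1}(K)$ is the incidence tree of $K$, which contracts equivariantly onto its centre. The claim follows from lemma \ref{lem:fibre}.

By the gluing lemma, $|\cC|$ is therefore equivalent to the space obtained by attaching $|\HT(X)|\times X$ to $|\HTb(X)|$ along the projection of $|\HTb(X)|\times X$. This space consists of one cone on $|\HTb(X)|$ for each element of $X$, all with the same base. It is the join $|\HTb(X)|*X$.
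\end{proof}

\section{Fixed points of a group of permutations}

By convention, a wedge of no spheres is a point, the sphere of dimension $-1$ is empty, and $0^0=1$.

\subsection{Weighted complexes of forests}

Let $m\geq1$, $w_1,\dots,w_m\geq1$ and $a\geq0$ be integers. Consider the directed multigraph on $\{1,\dots,m,\infty\}$ with $w_k$ arrows $j\to k$ for all distinct $j,k\leq m$, and $a$ arrows $j\to\infty$ for all $j\leq m$. Let $D(w_1,\dots,w_m;a)$ be the complex of its directed forests. When all $w_k$ equal $1$ and $a=0$, the following lemma is due to D. Kozlov \cite{Koz}.

\begin{lem}\label{lem:weighted}
Put $f=a+w_1+\dots+w_m$. The complex $D(w_1,\dots,w_m;a)$ is homotopy equivalent to a wedge of $|a-1|(f-1)^{m-1}$ spheres. Their dimension is $m-1$ if $a\geq1$, and $m-2$ if $a=0$.
\end{lem}

\begin{proof}
We use induction on $m$. For $m=1$, the complex consists of $a$ points. Let $m\geq2$. The forests with no arrow leaving $m$ form a subcomplex $D'$, and identifying $m$ with $\infty$ gives $D'\cong D(w_1,\dots,w_{m-1};a+w_m)$. The whole complex is obtained from $D'$ by attaching a cone on the link of each arrow leaving $m$. These arrows are of two kinds.
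\begin{itemize}
\item The $a$ arrows $m\to\infty$ have link $D'$.
\item There are $f-a-w_m$ arrows $m\to k$ with $k<m$. Identifying $m$ with $k$ shows that the link of such an arrow is $D(w_1,\dots,w_k+w_m,\dots,w_{m-1};a)$.
\end{itemize}
All these complexes have the same value of $f$.

If $a\geq1$, attaching one cone of the first kind to $D'$ gives a contractible space. The complex is then equivalent to the wedge of the suspensions of the remaining links. This is a wedge of spheres of dimension $m-1$, and their number is
\[
(a-1)\bigl((a+w_m-1)+(f-a-w_m)\bigr)(f-1)^{m-2}=(a-1)(f-1)^{m-1}.
\]
If $a=0$, then $D'$ is a wedge of spheres of dimension $m-2$ and the links are wedges of spheres of dimension $m-3$. Their inclusions in $D'$ are thus null-homotopic. The complex is the wedge of $D'$ and of the suspensions of the links, which makes $\bigl((w_m-1)+(f-w_m)\bigr)(f-1)^{m-2}=(f-1)^{m-1}$ spheres of dimension $m-2$.
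\end{proof}

\subsection{Homotopy type of the fixed points}

Let $|I|\geq3$ and let $G$ be a subgroup of $\Sy_I$, with $o$ orbits and $\varphi$ fixed points. Choose representatives $K_1,\dots,K_q$ of the conjugacy classes of stabilisers of points of $I$. We write:
\begin{itemize}
\item $m_i$ for the number of orbits isomorphic to $G/K_i$,
\item $f_i$ for the number of points fixed by $K_i$,
\item $a_i$ for the number of points whose stabiliser strictly contains $K_i$,
\item $c$ for the number of indices $i$ such that $a_i=0$.
\end{itemize}

\begin{thm}\label{thm:fixed}
If $\varphi=1$, the poset $\HTb(I)^G$ is contractible. Otherwise, it is homotopy equivalent to a wedge of
\[
\frac{1}{|\varphi-1|}\prod_{i=1}^q|a_i-1|\,(f_i-1)^{m_i-1}
\]
spheres. Their dimension is $o-c-1$ if $\varphi=0$, and $o-3$ if $\varphi\geq2$.
\end{thm}

\begin{proof}
We first describe the $G$-invariant directed forests on $I$. In each orbit, choose a point $s$ whose stabiliser is one of the $K_i$. An invariant set of arrows, with at most one arrow leaving each point, is given by choosing for some of these points $s$ a target fixed by the stabiliser of $s$. As $I$ is finite, this set has a directed cycle if and only if the induced set of arrows between orbits has a directed cycle or a loop.

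Stabilisers increase along arrows, so such a cycle only involves orbits of a single type $G/K_i$. Among the $f_i$ possible targets of a point with stabiliser $K_i$, there are $a_i$ with a larger stabiliser, and an arrow towards one of them is never in a cycle. The others are evenly distributed among the $m_i$ orbits of type $G/K_i$, with $w_i=|N_G(K_i)/K_i|$ in each. Hence $f_i=a_i+m_iw_i$, and the invariant forests are the faces of the join of the $q$ complexes $D(w_i,\dots,w_i;a_i)$, where $w_i$ is repeated $m_i$ times. By lemma \ref{lem:weighted}, the space $|D(I)|^G$ is a wedge of
\[
N=\prod_{i=1}^q|a_i-1|\,(f_i-1)^{m_i-1}
\]
spheres of dimension $o-c-1$. Theorem \ref{thm:join} gives
\begin{equation}\label{eq:joinG}
|\HTb(I)^G|*I^G\simeq|D(I)|^G .
\end{equation}
If $\varphi=0$, this is the result.

If $\varphi\geq1$, write $I=X+0$ with $0$ fixed by $G$. By theorem \ref{thm:rooted}, the space $|\HTb(I)^G|$ is equivalent to the wedge of the spaces $(\Delta^T/\partial\Delta^T)^G$, where $T$ runs over the invariant rooted trees on $X$. The root of such a tree is fixed, so there is none if $\varphi=1$. If $\varphi\geq2$, the arrows of $T$ correspond to the elements of $X$ other than the root, and so form $o-2$ orbits. We thus get a wedge of spheres of dimension $o-3$. Joining with $\varphi$ points multiplies their number by $\varphi-1$, so this number is $N/(\varphi-1)$ by \eqref{eq:joinG}.
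\end{proof}

\begin{exple}
Let a non-trivial group $G$ act freely on $I$ with $m$ orbits. Then $\HTb(I)^G$ is a wedge of $(|I|-1)^{m-1}$ spheres of dimension $m-2$. For $m=2$, it consists of $2|G|$ points: one orbit is an edge, and the other is attached to it by an equivariant bijection.
\end{exple}

\subsection{Back to the character}

The case of cyclic groups gives the character of \cite{Oger}, in the closed form written down by F. Chapoton in \cite[Section 5.3]{ChAOp}.

\begin{cor}
Let $\sigma\in\Sy_I$ have $\lambda_k$ cycles of length $k$, and let $f_k$ be the number of fixed points of $\sigma^k$. The trace of $\sigma$ on $\sH(I)$ is $0$ if $\lambda_1=1$, and otherwise it is
\[
\sgn(\sigma)\,(\lambda_1-1)^{\lambda_1-2}\prod_{k\geq2,\ \lambda_k>0}(f_k-k\lambda_k-1)(f_k-1)^{\lambda_k-1}.
\]
\end{cor}

\begin{proof}
By the Hopf trace formula and corollary \ref{cor:rank}, the trace is $(-1)^{|I|-3}$ times the reduced Euler characteristic of $\HTb(I)^\sigma$. We apply theorem \ref{thm:fixed} to $G=\langle\sigma\rangle$. The stabiliser of a point in a $k$-cycle is $\langle\sigma^k\rangle$, and its parameters are $m_k=\lambda_k$ and $a_k=f_k-k\lambda_k$. Finally, $\sgn(\sigma)=(-1)^{|I|-o}$.
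\end{proof}

\section{Anticyclic structure on the poset cohomology}

\subsection{From hypertrees to connected graphs}

Let $\Con(I)$ be the set of connected graphs on $I$, ordered by reverse inclusion. Let $\Sep(I)$ be the upper set of those which have a cut vertex. For $\Gamma\in\Con(I)$, the vertex sets of the blocks of $\Gamma$ form a hypertree $h(\Gamma)$, which differs from $\hat0$ exactly when $\Gamma\in\Sep(I)$.

The maps $h$ and $\gamma$ are order-preserving, with $h\gamma(H)=H$ and $\gamma h(\Gamma)\supseteq\Gamma$. They are therefore inverse homotopy equivalences of pairs
\[
\bigl(\HT(I),\HTb(I)\bigr)\simeq\bigl(\Con(I),\Sep(I)\bigr),
\]
natural in $I$. We use them to identify $\sH(I)$ with $H^{|I|-2}(\Con(I),\Sep(I);\Z)$.

\subsection{Contractions}

Let $I=A\sqcup B$, with $A$ and $B$ non-empty. For $\Gamma\in\Con(I)$, let $\Gamma/B\in\Con(A+b)$ be the graph obtained by identifying all vertices of $B$ to a new vertex $b$, then discarding loops and repeated lines. We define $\Gamma/A\in\Con(B+a)$ in the same way.

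\begin{lem}\label{lem:cut}
If $\Gamma$ has a cut vertex, then so does $\Gamma/B$ or $\Gamma/A$.
\end{lem}

\begin{proof}
By symmetry, we may assume that a cut vertex $v$ lies in $A$. If some component of $\Gamma-v$ is disjoint from $B$, it is a component of $(\Gamma/B)-v$ which does not contain $b$. Then $v$ is a cut vertex of $\Gamma/B$. Otherwise $B$ meets at least two components of $\Gamma-v$, so the subgraph induced on $B$ is disconnected. This subgraph is $(\Gamma/A)-a$, and $a$ is a cut vertex of $\Gamma/A$.
\end{proof}

Thus $\Gamma\mapsto(\Gamma/B,\Gamma/A)$ is an order-preserving map of pairs
\[
\Delta_{A,B}\colon\bigl(\Con(I),\Sep(I)\bigr)\to\bigl(\Con(A+b),\Sep(A+b)\bigr)\times\bigl(\Con(B+a),\Sep(B+a)\bigr),
\]
where the product of pairs is $(P,P')\times(Q,Q')=(P\times Q,\,P'\times Q\cup P\times Q')$.

\begin{defi}
The \textbf{composition} of $x\in\sH(A+b)$ and $y\in\sH(B+a)$ is
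\[
x\circ_{b,a}y=\Delta_{A,B}^*(x\times y),
\]
where $\times$ is the cross product. It has degree $(|A|-1)+(|B|-1)=|I|-2$, so it belongs to $\sH(I)$.
\end{defi}

\begin{prop}\label{prop:cyclic}
These compositions make $\sH$ a graded cyclic operad.
\end{prop}

\begin{proof}
We check the axioms of definition \ref{def:cyclic}. The maps $\Delta_{A,B}$ are natural in bijections. The maps $\Delta_{A,B}$ and $\Delta_{B,A}$ differ by the exchange of the factors, so the first axiom follows from the graded commutativity of the cross product.

For the second axiom, write $I=A\sqcup C\sqcup B$, where $A$, $C$ and $B$ are the labels of $x$, $y$ and $z$ which survive in the composition. Successive contractions amount to a single identification of vertices. So both sides are the pullback of $x\times y\times z$ by
\begin{equation}\label{eq:triple}
\Gamma\longmapsto\bigl(\Gamma/(C\cup B),\ \Gamma/A/B,\ \Gamma/(A\cup C)\bigr).
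\end{equation}
Finally, if $|B|=1$, then $\Gamma/B$ is $\Gamma$ with one vertex renamed, and $\Con(B+a)$ is a point. Hence $1\in\sH(B+a)=\Z$ is a unit.
\end{proof}

\begin{exple}
On the hypertree posets, the composition is induced by the map $H\mapsto\bigl(h(\gamma(H)/B),h(\gamma(H)/A)\bigr)$. These maps are not strictly coassociative, which is why we work with graphs. Take the path $1-2-3-4-5$. Contracting $\{1,5\}$ and then $\{2,4\}$, with $h$ applied after each step, gives $\hat0$. The other order gives a path.
\end{exple}

\subsection{Maximal chains as compositions}

Let $n=|I|\geq3$, and let
\[
c=(\hat0\prec H_1\prec\dots\prec H_{n-2}),\qquad H_1=[v;A,B],
\]
be a maximal chain. By \eqref{eq:upper}, the poset $\HT(I)_{\succeq H_1}$ is isomorphic to
\[
Q=\HT(A+a')\times\HT(B+b'),
\]
where $a'$ and $b'$ are copies of $v$. The chain $H_1\prec\dots\prec H_{n-2}$ becomes a maximal chain $d$ of $Q$. Projecting $d$ and removing repetitions gives maximal chains $c_A$ and $c_B$ of the two factors.

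\begin{prop}\label{prop:chain}
We have
\[
[c]=\pm\bigl(e(v;a,b)\circ_{a,a'}[c_A]\bigr)\circ_{b,b'}[c_B].
\]
If $A=\{y\}$, then more precisely $[c]=e(v;y,b)\circ_{b,b'}[c_B]$.
\end{prop}

\begin{proof}
Let $\overline Q$ be $Q$ without its minimum. The chain $d$ is a shuffle of $c_A$ and $c_B$. The Eilenberg--Zilber shuffle map thus sends the cochain $d^*$ to $\pm c_A^*\otimes c_B^*$, and so $[d]=\pm[c_A]\times[c_B]$ in $H^{n-3}(Q,\overline Q)$. If $|A|=1$, then $d=c_B$ and there is no sign.

For $K\in\HT(I)$, put
\[
q(K)=h(\gamma(K)/A/B),\qquad\psi(K)=\bigl(h(\gamma(K)/(B+v)),\,h(\gamma(K)/(A+v))\bigr)\in Q .
\]
By \eqref{eq:triple}, it is enough to show that the pullback of $e(v;a,b)\times[d]$ by $(q,\psi)$ is $[c]$. Let $e^*$ be the cochain which defines $e(v;a,b)$. By the Alexander--Whitney formula, the pullback of $e^*\times d^*$ takes on a maximal chain $\hat0\prec K_1\prec\dots\prec K_{n-2}$ the value
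\[
e^*\bigl(q(\hat0),q(K_1)\bigr)\;d^*\bigl(\psi(K_1),\dots,\psi(K_{n-2})\bigr).
\]
We have $q(\hat0)=\hat0$. Moreover, $q(K_1)=[v;\{a\},\{b\}]$ if and only if $\gamma(K_1)$ has no line between $A$ and $B$. By \eqref{eq:order}, this means $K_1\succeq H_1$, that is $K_1=H_1$, as both are atoms. So the first factor is $1$ if $K_1=H_1$, and $0$ otherwise.

For $K\succeq H_1$, the graph $\gamma(K)/(B+v)$ is the subgraph induced on $A+v$, and similarly with $A$ and $B$ exchanged. Hence $\psi$ restricts to the isomorphism $\HT(I)_{\succeq H_1}\cong Q$. The product above is therefore $1$ on the chain $c$ and $0$ on every other maximal chain.
\end{proof}

\begin{cor}
In $\sH(\{x,y,z,t\})$, writing $\circ$ for $\circ_{b,b'}$, we have
\begin{equation}\label{eq:star}
e(x;y,b)\circ e(b';z,t)+e(x;z,b)\circ e(b';t,y)+e(x;t,b)\circ e(b';y,z)=0.
\end{equation}
\end{cor}

\begin{proof}
Let $S$ be the star with centre $x$. It lies above exactly three atoms, namely $[x;\{y\},\{z,t\}]$ and its images under cyclic permutation of $y,z,t$. The coboundary of $(\hat0\prec S)^*$ is minus the sum of the duals of the three maximal chains ending at $S$. By proposition \ref{prop:chain}, their classes are the three terms of \eqref{eq:star}.
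\end{proof}

\subsection{Identification with the operad $\PL$}

Let $\det$ be the anticyclic operad of example \ref{ex:det}. Then
\[
\sP(I)=\sH(I)\otimes\det(I)
\]
defines an anticyclic operad $\sP$, concentrated in degree $0$.

\begin{thm}\label{thm:operad}
There is a unique isomorphism $\Phi\colon\PL\to\sP$ of anticyclic operads over $\Z$ such that
\[
\Phi\bigl(\langle x,y\tl z\rangle\bigr)=e(y;x,z)\otimes(x\wedge y\wedge z).
\]
\end{thm}

\begin{proof}
Uniqueness holds because $\tl$ generates $\PL$. Write $m(x,y,z)$ for the right-hand side. In the operad underlying $\sP$, with output label $0$, we define a binary operation by $1\tl2=m(0,1,2)$.

\emph{The pre-Lie identity holds.} Write $\circ$ for $\circ_{s,s'}$ and put
\begin{align*}
u_1&=e(s;0,3)\circ e(1;s',2), & u_2&=e(1;0,s)\circ e(2;s',3),\\
u_3&=e(s;0,2)\circ e(1;s',3), & u_4&=e(1;0,s)\circ e(3;s',2).
\end{align*}
Take $(x,y,z,t)=(1,0,2,3)$ in \eqref{eq:star}. By \eqref{eq:three}, the first term is $-u_2-u_4$. Classes of degree $1$ anticommute, so the other two terms are $-u_1$ and $-u_3$. Hence
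\[
u_1+u_2+u_3+u_4=0.
\]
Let $\theta=0\wedge1\wedge2\wedge3$. In $\det$, we have
\[
(0\wedge s\wedge3)\circ(s'\wedge1\wedge2)=-\theta,\qquad(0\wedge1\wedge s)\circ(s'\wedge2\wedge3)=\theta.
\]
The Koszul sign in a composition of two elements $m(\cdot,\cdot,\cdot)$ is $-1$. This gives the first line below, and exchanging $2$ and $3$ gives the second:
\begin{align*}
(1\tl2)\tl3&=u_1\otimes\theta, & 1\tl(2\tl3)&=-u_2\otimes\theta,\\
(1\tl3)\tl2&=-u_3\otimes\theta, & 1\tl(3\tl2)&=u_4\otimes\theta.
\end{align*}
So \eqref{eq:prelie} holds, and we obtain a morphism of operads $\Phi\colon\PL\to\sP$.

\emph{The morphism is surjective.} We use induction on $|I|$, where $0\in I$. The case $|I|=2$ is clear. For $I=\{0,1,2\}$, the group $\sP(I)$ is generated by $1\tl2$ and $2\tl1$, by \eqref{eq:three}. For $|I|\geq4$, the group $\sH(I)$ is generated by the classes $[c]$, which we decompose by proposition \ref{prop:chain}.

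If $v=0$, this decomposition is a composition in the underlying operad, where the three factors have outputs $v$, $a'$ and $b'$. Otherwise we may assume that $0\in A$, and then
\[
[c]=\pm\bigl([c_A]\circ_{a',a}e(v;a,b)\bigr)\circ_{b,b'}[c_B].
\]
This is again a composition in the underlying operad, with outputs $0$, $a$ and $b'$. In both cases the three factors have fewer than $|I|$ labels. As compositions in $\det$ send generators to generators, the induction hypothesis shows that $[c]\otimes\det(I)$ lies in the image of $\Phi$.

\emph{The morphism is injective.} In arity $k$, the source is generated by $k^{k-1}$ elements by lemma \ref{lem:span}. The target is free of rank $k^{k-1}$ by corollary \ref{cor:rank}. A surjection between such groups is an isomorphism.

\emph{The anticyclic structures agree.} By the definition of $m$ and by \eqref{eq:three},
\[
m(x,y,z)=-m(z,y,x),\qquad m(x,y,z)+m(y,z,x)+m(z,x,y)=0.
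\]
Hence $m(x,y,z)=m(y,x,z)-m(y,z,x)$. These are the rules \eqref{eq:invariant}, so $\Phi$ commutes with the action of $\Sy_3$ on binary operations. This action determines the anticyclic structure, since binary operations generate the operad.
\end{proof}

Proposition \ref{prop:chain} describes $\Phi^{-1}$ on maximal chains, up to sign. If $c_A$ and $c_B$ correspond to $\langle a',p_A\rangle$ and $\langle b',p_B\rangle$, then $c$ corresponds to $\langle p_A,v\tl p_B\rangle$.

\begin{exple}
Up to sign, the three maximal chains ending at the star with centre $1$ and leaves $0,2,3$ correspond to
\[
\langle0,(1\tl2)\tl3\rangle,\qquad\langle0,(1\tl3)\tl2\rangle,\qquad\langle0,1\tl(2\tl3-3\tl2)\rangle .
\]
The coboundary which relates them is the pre-Lie identity.
\end{exple}

Corollary \ref{cor:rank} and the universal coefficient theorem now give:

\begin{cor}
For every commutative ring $R$ and every $n\geq2$, there is an isomorphism of $R[\Sy_n]$-modules
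\[
\tilde H^{n-3}\bigl(\HTb(\{1,\dots,n\});R\bigr)\cong\PL(n-1)\otimes\sgn\otimes R .
\]
\end{cor}

For $R=\mathbb C$, this is the theorem of \cite{Oger}, as complex representations of $\Sy_n$ are self-dual. Over $\Z$, cohomology cannot be replaced by homology. For $n=3$, the cohomology is $\Z^3/\Z(1,1,1)$, whose group of coinvariants is $\Z/3$. The homology is the lattice of vectors of $\Z^3$ with sum zero, whose group of coinvariants is trivial.

\appendix

\section{Reminder on group actions on posets}\label{app:top}

Let $G$ be a finite group acting on finite posets $P$ and $Q$. We write $|P|$ for the realisation of the order complex of $P$, and we have $|P|^G=|P^G|$. If $P$ is the union of two upper sets $U$ and $V$, then $|P|=|U|\cup|V|$ and $|U|\cap|V|=|U\cap V|$.

Two equivariant order-preserving maps $f,g\colon P\to Q$ with $f\leq g$ are $G$-homotopic. A zigzag of such inequalities between the identity and a constant map thus shows that $P$ is $G$-contractible. We also need the equivariant form of Quillen's fibre lemma.

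\begin{lem}[{\cite[Theorem 1]{TW}}]\label{lem:fibre}
Let $f\colon P\to Q$ be an equivariant order-preserving map. Suppose that for every $q\in Q$, the fibre $f^{-1}(Q_{\leq q})$ is contractible equivariantly for the stabiliser of $q$. Then $f$ is a $G$-homotopy equivalence. The same holds with the fibres $f^{-1}(Q_{\geq q})$.
\end{lem}

The \emph{gluing lemma} states that a pushout of $G$-CW complexes along the inclusion of a subcomplex is invariant under compatible $G$-homotopy equivalences of its three terms. In particular, one may collapse a $G$-contractible subcomplex. Likewise, a map of pairs which is a $G$-homotopy equivalence on both terms induces one on the quotients. The quotient by the empty subcomplex adds a disjoint base point.

\section{Reminder on anticyclic operads}\label{app:op}

Cyclic and anticyclic operads were introduced by E. Getzler and M. Kapranov \cite{GK}. We use the form of the definition with labels.

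\begin{defi}\label{def:cyclic}
Let $\sC$ be a functor from finite sets with at least two elements, and bijections, to graded abelian groups. Suppose given natural maps of degree $0$
\[
\circ_{b,a}\colon\sC(A+b)\otimes\sC(B+a)\to\sC(A\sqcup B).
\]
Then $\sC$ is a \textbf{cyclic operad} if the following axioms hold with $\epsilon=1$, and an \textbf{anticyclic operad} if they hold with $\epsilon=-1$:
\begin{enumerate}
\item $x\circ_{b,a}y=\epsilon(-1)^{|x||y|}\,y\circ_{a,b}x$;
\item $(x\circ_{b,a}y)\circ_{d,c}z=x\circ_{b,a}(y\circ_{d,c}z)$ when $d$ is a label of $y$;
\item there is a unit $u(a,t)\in\sC(\{a,t\})$, natural in $(a,t)$, such that $x\circ_{b,a}u(a,t)$ is $x$ with $b$ renamed $t$.
\end{enumerate}
The \textbf{underlying operad} is $S\mapsto\sC(S+0)$, where $0$ labels the output.
\end{defi}

The first two axioms allow us to change the output of any composition. So if the underlying operad is generated by binary operations, the action of $\Sy_3$ on them determines the whole structure. The tensor product of a cyclic operad and an anticyclic operad is anticyclic, for the composition
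\[
(x\otimes\alpha)\circ(y\otimes\beta)=(-1)^{|\alpha||y|}(x\circ y)\otimes(\alpha\circ\beta).
\]

\begin{exple}\label{ex:det}
Let $\det(I)$ be the top exterior power of $\Z^I$, placed in degree $2-|I|$. The rule $(\alpha\wedge b)\circ_{b,a}(a\wedge\beta)=\alpha\wedge\beta$ makes $\det$ an anticyclic operad, with unit $a\wedge t$.
\end{exple}

The operad $\PL$ over $\Z$ is generated by a binary operation $\tl$, subject to
\begin{equation}\label{eq:prelie}
(x\tl y)\tl z-x\tl(y\tl z)=(x\tl z)\tl y-x\tl(z\tl y).
\end{equation}
F. Chapoton and M. Livernet \cite{CL} described it by rooted trees. We only need the following part of their description, which we prove over $\Z$.

\begin{lem}\label{lem:span}
The group $\PL(k)$ is generated by $k^{k-1}$ monomials.
\end{lem}

\begin{proof}
A monomial on $\{1,\dots,k\}$ is uniquely of the form $(\cdots(r\tl t_1)\tl\cdots)\tl t_l$, where $r$ is a letter. Call it normal if the $t_i$ are normal and their smallest letters are in increasing order. Normal monomials are in bijection with rooted trees, so there are $k^{k-1}$ of them. Relation \eqref{eq:prelie} exchanges $t_i$ and $t_{i+1}$ modulo monomials with a smaller value of $l$. By induction on $k$ and then on $l$, the normal monomials generate.
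\end{proof}

The anticyclic structure of $\PL$ is defined in \cite[Section 5.3]{ChAOp}, see also \cite{ChFine}. We write $\PL((I))$ for its component with set of labels $I$, and $\langle x,p\rangle$ for the operation $p$ with output labelled $x$. The bracket extends to an antisymmetric form, and the structure is characterised by
\begin{equation}\label{eq:invariant}
\langle x,y\tl z\rangle=-\langle z,y\tl x\rangle,\qquad\langle x,y\tl z\rangle=\langle y,x\tl z-z\tl x\rangle .
\end{equation}
These references work over $\mathbb Q$. As the rules have integer coefficients, the structure preserves the integral span of the monomials.

\begin{thebibliography}{BMMM01}

\bibitem[BBL+99]{BBLSW}
E. Babson, A. Björner, S. Linusson, J. Shareshian and V. Welker.
Complexes of not $i$-connected graphs.
\emph{Topology}, 38:271--299, 1999.

\bibitem[BMMM01]{BMMM}
N. Brady, J. McCammond, J. Meier and A. Miller.
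The pure symmetric automorphisms of a free group form a duality group.
\emph{J. Algebra}, 246:881--896, 2001.

\bibitem[Cha05]{ChAOp}
F. Chapoton.
On some anticyclic operads.
\emph{Algebr. Geom. Topol.}, 5:53--69, 2005.

\bibitem[Cha07]{ChHyp}
F. Chapoton.
Hyperarbres, arbres enracinés et partitions pointées.
\emph{Homology Homotopy Appl.}, 9:193--212, 2007.

\bibitem[Cha10]{ChFine}
F. Chapoton.
Fine structures inside the PreLie operad.
arXiv:1010.3176, 2010.

\bibitem[CL01]{CL}
F. Chapoton and M. Livernet.
Pre-Lie algebras and the rooted trees operad.
\emph{Internat. Math. Res. Notices}, (8):395--408, 2001.

\bibitem[DOD25]{DOD}
B. Delcroix-Oger and C. Dupont.
Lie-operads and operadic modules from poset cohomology.
arXiv:2505.06094, 2025.

\bibitem[GK95]{GK}
E. Getzler and M. Kapranov.
Cyclic operads and cyclic homology.
In \emph{Geometry, topology, and physics}, pages 167--201. International Press, 1995.

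\bibitem[JMM06]{JMM}
C. Jensen, J. McCammond and J. Meier.
The integral cohomology of the group of loops.
\emph{Geom. Topol.}, 10:759--784, 2006.

\bibitem[Koz99]{Koz}
D. Kozlov.
Complexes of directed trees.
\emph{J. Combin. Theory Ser. A}, 88:112--122, 1999.

\bibitem[MM96]{McCuMi}
D. McCullough and A. Miller.
Symmetric automorphisms of free products.
\emph{Mem. Amer. Math. Soc.}, 122(582), 1996.

\bibitem[MM04]{McCM}
J. McCammond and J. Meier.
The hypertree poset and the $\ell^2$-Betti numbers of the motion group of the trivial link.
\emph{Math. Ann.}, 328:633--652, 2004.

\bibitem[Oge13]{Oger}
B. Oger.
Action of the symmetric groups on the homology of the hypertree posets.
\emph{J. Algebraic Combin.}, 38:915--945, 2013. arXiv:1202.3871.

\bibitem[Sin05]{Sinha}
D. Sinha.
A pairing between graphs and trees.
arXiv:math/0502547, 2005.

\bibitem[TW91]{TW}
J. Thévenaz and P. Webb.
Homotopy equivalence of posets with a group action.
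\emph{J. Combin. Theory Ser. A}, 56:173--181, 1991.

\end{thebibliography}

\end{document}
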